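\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\moy}[1]{\left\langle #1\right\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\app}[2]{\subsection*{Appendix #1.\\ #2}}

\begin{document}

\begin{center}
{\Large\bf Smoothed correlations of coupled random matrices,\\[2pt]
from the open chain to an arbitrary graph.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract:}
The smoothed connected correlation functions of large coupled random matrices are expected to be small, whatever the potentials. We prove this for the open chain of hermitian matrices, of any length, with arbitrary confining polynomial potentials of degree at least four. The connected $n$-point function of normalized traces is $O(N^{-n})$, including for traces which mix several matrices. We assume neither convexity, nor weak coupling, nor a single cut, and critical points are allowed. For $n\ge3$ the leading terms are linear combinations of the correlation functions of finitely many moments of the first matrix. We then show that no other connected graph of couplings has this property. In particular, for a closed chain of any length there are even polynomial potentials for which the connected two-point function remains of order one.

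\bigskip\bigskip

The connected correlation functions of the eigenvalues of a large random matrix depend much less on its probability law than the density does. Br\'ezin and Zee \cite{BZ} showed this for one hermitian matrix, in two regimes. At distances of order $1/N$ the two-point function is given by the sine kernel. At large distances, once the fast oscillations are smoothed, it is of order $N^{-2}$. Eynard \cite{E97} extended both computations to two coupled matrices, by a formal argument and for a spectrum with one cut. He found that the correlation between the two matrices is also of order $N^{-2}$, and suggested that his conclusions would carry over to the chain and to other multi-matrix models.

The same models count coloured random surfaces, and in that setting the chain has been solved as a formal series \cite{E03,EPF}. Less has been proved about the convergent integral. Near the gaussian model one has a central limit theorem for all traces \cite{GM07}, an expansion of the free energy \cite{PS}, and local universality \cite{FG}. At arbitrary coupling, Guionnet \cite{G04} proved that the free energy of the chain and of the Potts model converges. For two matrices she also proved convergence of the spectral measures, and she noted that the underlying convexity is lost for general models of this kind. Breuer and Duits \cite{BD} obtained gaussian fluctuations for the spectrum of one of two coupled matrices, provided the recurrence coefficients of the biorthogonal polynomials converge. The required asymptotic analysis is available when one potential is quartic \cite{DKM}.

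Here we prove the long-range estimate for every open chain and for traces of arbitrary products of its matrices. The order obtained is the best possible. The proof needs no asymptotic form of the polynomials. The position of their zeros controls the first matrix, and the loop equations carry this control along the chain.

We then ask how far the estimate extends, and find that it stops at the open chain. On every other connected graph, even the factorization of traces at large $N$ can fail. The main case is the closed chain, which cannot be reduced to eigenvalues by the Itzykson--Zuber formula.

\section{The open chain}

Let $G$ be a finite connected graph, without loops or multiple edges. Each vertex $v$ carries an $N\times N$ hermitian matrix $M_v$ and a real polynomial $V_v$, of even degree at least $4$ and with positive leading coefficient. Each edge carries a real coupling $c_{vv'}\ne0$. The probability law is
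\begin{equation}\label{model}
\frac1Z\exp\Big(-N\Tr\Big[\sum_v V_v(M_v)-\sum_{\{v,v'\}}c_{vv'}M_vM_{v'}\Big]\Big)\prod_v dM_v .
\end{equation}
The potentials and couplings do not depend on $N$. We write $\moy{\cdot}$ for the mean, $\kappa_n$ for the joint cumulant of order $n$, and $\tr=\Tr/N$. A \emph{word} is a finite product of the matrices $M_v$.

The connected correlation functions are the cumulants $\kappa_n(\tr w_1,\dots,\tr w_n)$ of words. When each word is a power of one matrix, they are the connected eigenvalue correlations of \cite{E97}, smoothed by polynomial test functions. General words also depend on the relative position of the eigenvectors.

In this section $G$ is the open chain with vertices $1,\dots,L$. We put $c_k=c_{k,k+1}$, $c_0=c_L=0$, and
\[
d_k=\deg V_k',\qquad D=d_1d_2\cdots d_L .
\]

\medskip\noindent{\bf Theorem 1.} {\it For every open chain the following hold as $N\to\infty$.

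(a) For all $n\ge2$ and all words $w_1,\dots,w_n$,
\[
\kappa_n(\tr w_1,\dots,\tr w_n)=O(N^{-n}).
\]

(b) To each word $w$ one can attach a variable $Y_w=\sum_{j=1}^{D-1}\theta_j(w)\tr M_1^j$, with deterministic coefficients bounded in $N$, such that for all $n\ge3$
\[
\kappa_n(\tr w_1,\dots,\tr w_n)=\kappa_n(Y_{w_1},\dots,Y_{w_n})+O(N^{-n-1}).
\]}

Changing the signs of some of $M_2,\dots,M_L$, we may assume that the couplings are positive.

We shall also use the model with $m\times m$ matrices, $m\le2N$, keeping the factor $N$ in the exponent of \eqref{model}. Put $\|M\|=\max_v\|M_v\|$. Appendix~1 shows that there are constants $r_0$ and $\rho$, independent of $m$ and $N$, with
\begin{equation}\label{tail}
\Prob(\|M\|>r)\le e^{-Nr^2}\quad(r\ge r_0),\qquad \moy{\|M\|^m}\le\rho^m .
\end{equation}

\subsection{Biorthogonal polynomials}

By the Itzykson--Zuber formula \cite{IZ,EM}, the eigenvalues of $M_1$ in the model of size $m$ have a density proportional to
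\begin{equation}\label{ens}
\Delta(x)\,\det[\chi_{j-1}(x_i)]_{i,j=1}^m .
\end{equation}
Here $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and
\[
\chi_j(y_1)=e^{-NV_1(y_1)}\int y_L^{\,j}\prod_{k=2}^L e^{-NV_k(y_k)+Nc_{k-1}y_{k-1}y_k}\,dy_k .
\]
The determinant in \eqref{ens} is strictly positive for $x_1<\dots<x_m$. Indeed, by Andr\'eief's identity it is an integral, over increasing sequences, of a Vandermonde determinant times determinants $\det(e^{Nc_ky_iy'_j})$, all of which are positive.

Let $p_m(z)=\moy{\det(z-M_1)}$, the mean being taken in size $m$, and let $p_0=1$. Heine's formula gives
\[
\int p_m\chi_j=0\quad(j<m),\qquad \int p_m\chi_m\neq0 .
\]

We first recall why the zeros are real and interlace; see \cite{EMcL,M01,DGK}. A nonzero real polynomial $p$ orthogonal to $\chi_0,\dots,\chi_{m-1}$ changes sign at least $m$ times. Suppose instead that it changes sign only at $t_1,\dots,t_l$, with $l<m$. The determinant of $\chi_0,\dots,\chi_l$ at the points $t_1,\dots,t_l,x$ changes sign at exactly the same values of $x$. It therefore cannot be orthogonal to $p$, a contradiction.

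Thus $p_m$ has $m$ simple real zeros, and $p_m-tp_{m+1}$ has only real zeros for every real $t$. The ratio $r_m=p_m/p_{m+1}$ then takes no real value in the upper half-plane. Since $r_m(z)\sim1/z$ at infinity, its residues are nonnegative and sum to $1$:
\begin{equation}\label{ratio}
r_m(z)=\int\frac{d\sigma_m(x)}{z-x},
\end{equation}
where $\sigma_m$ is a probability measure carried by the zeros of $p_{m+1}$.

Next, for $1\le m\le2N$ the zeros of $p_m$ lie in $[-R,R]$ with $R=12\rho$. Take $z$ real with $|z|>R$. The event $\|M\|\le|z|/2$ has probability at least $5/6$ by \eqref{tail}, and on it $\det(1-M_1/z)\ge2^{-m}$. Outside it, $|\det(1-M_1/z)|\le(3\|M\|/|z|)^m$. Hence
\[
z^{-m}p_m(z)\ge\tfrac56\,2^{-m}-4^{-m}>0 .
\]

Now write $xp_m=\sum_{l\le m+1}Q_{ml}\,p_l$, where $Q_{m,m+1}=1$. Dividing by $p_{m+1}$ gives
\[
z\,r_m(z)-1=\sum_{j=0}^m Q_{m,m-j}\;r_m(z)\,r_{m-1}(z)\cdots r_{m-j}(z).
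\]
By \eqref{ratio}, each factor $r$ equals $1/z$ plus a series in which the coefficient of $z^{-i-1}$ is at most $R^i$ in modulus. Comparing the coefficients of $z^{-j-1}$, we obtain by induction on $j$
\begin{equation}\label{Qbound}
|Q_{m,m-j}|\le C_jR^{\,j+1}\qquad(m<2N),
\end{equation}
where $C_j$ depends only on $j$. The same principle is used for multiple orthogonal polynomials in \cite{AKLR}.

\subsection{Correlation functions of the first matrix}

We return to size $N$ and follow the cumulant expansion of Breuer and Duits \cite{BD}. Choose $\hat\chi_j$ in the span of $\chi_0,\dots,\chi_j$ so that $\int p_i\hat\chi_j=\delta_{ij}$ for all $i$. Let $\Pi$ be the projection on the indices $0,\dots,N-1$. Andr\'eief's identity gives, as formal series in $t$,
\[
\moy{e^{t\Tr M_1^q}}=\det\Big[\int p_i\,e^{tx^q}\hat\chi_j\,dx\Big]_{i,j<N}=\det\big(\Pi e^{tQ^q}\Pi\big).
\]
Expanding the logarithm, we find that for $n\ge2$ the $n$-th cumulant of $\Tr M_1^q$ is
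\[
n!\sum_{s=1}^n\frac{(-1)^{s+1}}{s}\sum_{\substack{l_1+\dots+l_s=n\\ l_i\ge1}}
\frac{\Tr(\Pi Q^{ql_1}\Pi\cdots\Pi Q^{ql_s}\Pi)-\Tr(\Pi Q^{qn}\Pi)}{l_1!\cdots l_s!}.
\]
The subtracted terms sum to zero, because $\ln e^t$ has no term of order $n$.

Each difference of traces is a sum over closed paths of $qn$ steps which visit both an index smaller than $N$ and an index at least $N$. A step goes up by at most one, so such a path stays within $qn$ of $N$. The number of these paths is bounded, and so are their weights, by \eqref{Qbound}. All cumulants of order $n\ge2$ are therefore bounded.

For a random variable $X$ we write $X=O(\epsilon_N)$ if every $L^p$ norm of $X/\epsilon_N$, $p<\infty$, is bounded in $N$. We also put
\[
T_w=\Tr w-\moy{\Tr w},\qquad \tau_w=\moy{\tr w}.
\]
The numbers $\tau_w$ are bounded by \eqref{tail}, and we have just proved that
\begin{equation}\label{first}
T_{M_1^q}=O(1)\qquad\text{for every }q .
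\end{equation}

\subsection{The loop equations}

Fix a vertex $k$ and a word $u$, possibly empty. Let $\partial$ be the derivative along $M_k\to M_k+\epsilon u$, acting on polynomials in the matrix entries. Define
\[
\cR_{k,u}=\Tr\big[u\big(V_k'(M_k)-c_{k-1}M_{k-1}-c_kM_{k+1}\big)\big]-\frac1N\sum_{u=u'M_ku''}\Tr u'\,\Tr u'' .
\]
Integration by parts in the entries of $M_k$ gives, for any polynomial $\Phi$,
\begin{equation}\label{ibp}
\moy{\cR_{k,u}\,\Phi}=\frac1N\moy{\partial\Phi}.
\end{equation}

In particular $\cR=\cR_{k,u}$ has mean zero. Its complex conjugate is obtained by reversing the words, so it is also a polynomial in the entries. Both $|\partial\cR|$ and $|\partial\bar\cR|$ are at most $CN(1+\|M\|)^C$. Taking $\Phi=\cR^{p-1}\bar\cR^{\,p}$ in \eqref{ibp} we get
\[
\moy{|\cR|^{2p}}\le(2p-1)\,C\moy{|\cR|^{2p-2}(1+\|M\|)^C}.
\]
H\"older's inequality and \eqref{tail} now give
\begin{equation}\label{Rbound}
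\cR_{k,u}=O(1).
\end{equation}

Centring each trace in the definition of $\cR_{k,u}$, we obtain the exact identity
\begin{multline}\label{loop}
T_{uV_k'(M_k)}-c_{k-1}T_{uM_{k-1}}-c_kT_{uM_{k+1}}\\
=\cR_{k,u}+\sum_{u=u'M_ku''}\Big(\tau_{u'}T_{u''}+\tau_{u''}T_{u'}+\frac{T_{u'}T_{u''}-\moy{T_{u'}T_{u''}}}{N}\Big).
\end{multline}

\subsection{Correlation functions of all the matrices}

We now eliminate the matrices one at a time, as in the formal derivation of the master loop equation \cite{St,E03}. Here we keep the fluctuations, and \eqref{first} and \eqref{Rbound} control them.

Give $M_1$ the weight $1$, and $M_{k+1}$ the weight $d_1\cdots d_k$. The weight of a word is the sum of the weights of its letters. Call a random variable \emph{reduced} if it has the form
\begin{equation}\label{reduced}
\sum_{j=1}^{D-1}\theta_j\,T_{M_1^j}+\sum_i b_i\,\cR_{k_i,u_i}+O(1/N),
\end{equation}
with bounded deterministic coefficients and a finite list of pairs $(k_i,u_i)$ independent of $N$. A reduced variable is $O(1)$, by \eqref{first} and \eqref{Rbound}.

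We claim that every $T_w$ is reduced. The empty word has $T_w=0$. Assume the claim for all weights smaller than $q$, and let $w$ have weight $q$. If $w$ contains a letter $M_{k+1}$ with $k\ge1$, a cyclic permutation brings it to the form $uM_{k+1}$. In \eqref{loop} only two words then have weight $q$, namely $uM_{k+1}$ and $uM_k^{d_k}$. All the others have smaller weight, so in particular the last fraction is $O(1/N)$. If $g_k$ denotes the leading coefficient of $V_k'$, it follows that
\[
c_kT_{uM_{k+1}}=g_kT_{uM_k^{d_k}}+\text{a reduced variable}.
\]
This substitution keeps the weight and lengthens the word, so it can be repeated only finitely many times. We arrive at
\begin{equation}\label{top}
T_w=\gamma_w\,T_{M_1^q}+\text{a reduced variable},
\end{equation}
where $\gamma_w\ne0$ does not depend on $N$.

If $q<D$ the claim follows. If $q\ge D$, use \eqref{loop} with $k=L$ and $u=M_1^{q-D}$. The only word of weight $q$ in it is $w_0=uM_L^{d_L}$, so $T_{w_0}$ is reduced. By \eqref{top} for $w_0$, the variable $T_{M_1^q}$ is reduced. By \eqref{top} again, so is every $T_w$ of weight $q$. This proves the claim.

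Hence $T_w=O(1)$ for every word, and part (a) of Theorem~1 follows from H\"older's inequality.

For part (b), let $X_2,\dots,X_n$ be linear combinations, with bounded coefficients, of unnormalized traces of words. Apply \eqref{ibp} to the formal series $\Phi=\exp\sum t_iX_i$ and divide by $\moy\Phi$. This gives
\[
\kappa_n(\cR_{k,u},X_2,\dots,X_n)=\frac1N\sum_{i=2}^n\kappa_{n-1}(X_2,\dots,\partial X_i,\dots,X_n).
\]
Each $\partial X_i$ is again such a combination of traces. For $n\ge3$ the right-hand side is therefore $O(1/N)$, by part (a). In $\kappa_n(T_{w_1},\dots,T_{w_n})$ we may thus replace each argument in turn by the first sum in \eqref{reduced}, with an error $O(1/N)$. Dividing by $N^n$ proves part (b).

\subsection{Conclusions}

For every open chain, all smoothed connected two-point functions are $O(N^{-2})$. This includes the mixed function of two different matrices considered in \cite{E97}.

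The order $N^{2-2n}$ found there for the $n$-point function requires further hypotheses. Already for one matrix with several cuts, the numbers of eigenvalues in the cuts fluctuate, and the $n$-point function is in general of order $N^{-n}$ \cite{BDE,BG}. Part (a) therefore cannot be improved.

Part (b) describes what remains universal in this generality. At leading order, every departure from gaussian fluctuations is carried by the same $D-1$ variables, whatever the words and the order $n$. If the higher cumulants of $\Tr M_1,\dots,\Tr M_1^{D-1}$ tend to zero, so do those of all traces in the chain.

\section{The closed chain and the other graphs}

When all the potentials are even, the law \eqref{model} is invariant under the simultaneous change $M_v\to-M_v$, so that $\moy{\tr M_v}=0$. On an open chain Theorem~1 then gives $\tr M_v\to0$. On any other graph this symmetry can be spontaneously broken.

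\medskip\noindent{\bf Theorem 2.} {\it Let $G$ be a connected graph which is not an open chain, with any nonzero couplings. There are even polynomial potentials, a vertex $v$ and a number $\eta>0$ such that
\[
\Prob(\tr M_v\ge\eta)\to\tfrac12,\qquad \Prob(\tr M_v\le-\eta)\to\tfrac12 .
\]
In particular $\liminf_{N\to\infty}\kappa_2(\tr M_v,\tr M_v)\ge\eta^2$.}

\medskip
Symmetry breaking is known in models with products of traces in the action \cite{DAG}. The action \eqref{model} has a single trace, and the effect comes from the angular variables. Making two matrices nearly commute costs entropy, and the cost is lower when one spectrum is concentrated. Guionnet and Maurel-Segala pointed out a related mechanism for commutator interactions \cite{GM22}.

\subsection{Reduction to two models with walls}

It is easier to work first with confined spectra. For each vertex we choose two compact sets $K_v^-$ and $K_v^+$, symmetric about $0$. The set $K_v^-$ contains an interval and lies in the interior of $K_v^+$. We also choose an even continuous potential $U_v$ on $K_v^+$. Let $Z^\pm$ be the integral of the weight \eqref{model}, with the potentials $U_v$, over matrices whose spectra lie in $K_v^\pm$. Let $Z^+(\mathcal A)$ be the part of $Z^+$ coming from an event $\mathcal A$.

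All these data will depend on a small parameter $\delta$. We write $X\lesssim Y$ if $X\le e^{CN^2}Y$ for $N\ge N_0(\delta)$, where $C$ does not depend on $\delta$. Factors such as $\delta^{-O(N)}$ or $N!$ are invisible in this notation. We shall prove that for some vertex $v$
\begin{equation}\label{goal}
Z^+\big(|\tr M_v|<\eta\big)\lesssim\delta^{\,N^2/32}\,Z^- ,
\end{equation}
where $\eta>0$ may depend on $\delta$. Appendix~2 deduces Theorem~2 from \eqref{goal}, by fixing $\delta$ small and approximating the walls by polynomials.

If $G$ has a cycle, a shortest cycle has no chord. Otherwise $G$ is a tree with a vertex of degree at least three. So $G$ contains, as an induced subgraph, either a cycle or a star with three leaves.

At each vertex outside this subgraph we take $U_v=0$, $K_v^+=[-\epsilon,\epsilon]$ and $K_v^-=[-\epsilon/2,\epsilon/2]$. Once the other walls are chosen, we take $\epsilon$ so small that the couplings to these vertices change the exponent by at most $N^2$. The volumes allowed by $K_v^+$ and $K_v^-$ differ by a factor $2^{N^2}$. These vertices therefore play no role in \eqref{goal}.

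A cycle with vertices $1,\dots,l$, where $l\ge4$, reduces to a triangle. Give the vertices $4,\dots,l$ the potential $\mu x^2/2$, with $\mu$ so large that their tridiagonal quadratic form $\Lambda$ is positive. Their gaussian integral is a constant times
\[
\exp N\Tr\big(\gamma M_1M_3+\gamma_1M_1^2+\gamma_3M_3^2\big),\qquad \gamma=c_{34}\,c_{l1}\,(\Lambda^{-1})_{4l}\ne0 .
\]
We cancel the two squares by adding them to $U_1$ and $U_3$. Given $M_1$ and $M_3$, each gaussian matrix is a bounded matrix plus a multiple of a GUE matrix. If its walls are far enough away, they change the integral by a factor between $1/2$ and $1$.

Finally, we may multiply each matrix by a nonzero real constant. This makes the three couplings of the star equal to $\delta^{-1}$. It makes those of the triangle equal to $\delta^{-2}$, $\delta^{-1}$ and $\sigma\delta^{-1}$, where $\sigma=\pm1$ is the sign of the product of the three couplings. It remains to prove \eqref{goal} for these models.

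From now on $dM=\Delta(x)^2\,dx\,dU$, where $dU$ is the Haar probability measure. The elementary volume estimates we need are collected in Appendix~3.

\subsection{A matrix in a piecewise linear potential}

Both examples use the same auxiliary integral. Let the numbers $f_\alpha$ be $\pm1$ for the star, and $\pm1,\pm(1+\sigma/2)$ for the triangle. Put
\[
W(y)=\max_\alpha\big(f_\alpha y-\tfrac12f_\alpha^2\big),\qquad
\Psi^\pm(F)=\int\exp\Big(\frac N\delta\Tr\big[FB-W(B)\big]\Big)dB .
\]
The integral is over $\|B\|\le3$ for $\Psi^+$, and over $\|B\|\le2$ for $\Psi^-$.

These functions depend only on the spectrum of the hermitian matrix $F$. If $F$ and $F'$ have ordered eigenvalues $s_i$ and $s_i'$, taking both matrices diagonal shows that
\begin{equation}\label{lip}
|\ln\Psi^\pm(F)-\ln\Psi^\pm(F')|\le\frac{3N}\delta\sum_i|s_i-s_i'| .
\end{equation}
Suppose that $F$ has the eigenvalues $f_\alpha$ with multiplicities $n_\alpha\ge0$. We prove in Appendix~4 that
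\begin{equation}\label{psi}
\Psi^+(F)\lesssim\delta^{\sum_{\alpha<\beta}n_\alpha n_\beta}\exp\Big(\frac N{2\delta}\sum_\alpha n_\alpha f_\alpha^2\Big),
\end{equation}
and that $\Psi^-(F)$ is $\gtrsim$ the same quantity when at most two of the $n_\alpha$ are nonzero. Thus each pair of distinct eigenvalues of $F$ costs one factor $\delta$.

\subsection{The star}

The three leaves have the potential $W/\delta$ and the walls just described. The central matrix $A$ has potential zero. Its spectrum is confined to two wells centred at $\pm1$, of half-width $2\delta$ for $K^+$ and $\delta$ for $K^-$.

Suppose that the wells contain $n_+$ and $n_-$ eigenvalues. The Vandermonde determinant of $A$ contributes $\delta^{n_+^2+n_-^2}$. By \eqref{lip} and \eqref{psi}, each leaf contributes $\delta^{n_+n_-}e^{N^2/2\delta}$. Keeping only $n_+=N$ in $Z^-$, we obtain
\[
Z^+(n_+,n_-)\lesssim\delta^{N^2+n_+n_-}\,e^{3N^2/2\delta},\qquad Z^-\gtrsim\delta^{N^2}e^{3N^2/2\delta}.
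\]
If $|\tr A|<1/4$ and $\delta$ is small, then $n_+n_-\ge3N^2/16$. This proves \eqref{goal} for the star. With two leaves the exponent would be $N^2$ for every filling, and the argument would give nothing.

\subsection{The triangle}

Call the three matrices $A$, $A'$ and $B$. We take the weight
\begin{equation}\label{tri}
\exp N\Tr\Big[\frac{AA'-\phi(A)-\phi^*(A')}{\delta^2}+\frac{(A+\sigma A')B-W(B)}{\delta}-\vartheta(A')\Big].
\end{equation}
The matrix $A$ has two wells centred at $\pm1$, and $A'$ has three wells centred at $0$ and $\pm\frac12$. Their half-width is $2\delta$ for $K^+$ and $3\delta/2$ for $K^-$. The integral over $B$ gives $\Psi^\pm(A+\sigma A')$.

To define the potentials we introduce four types:
\[
\begin{array}{c|cccc}
\alpha&1&2&3&4\\ \hline
p_\alpha&-1-\delta&-1+\delta&1-\delta&1+\delta\\
q_\alpha&-1/2&-\delta&\delta&1/2\\
f_\alpha&-1-\sigma/2&-1&1&1+\sigma/2
\end{array}
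\]
Let $\phi$ be an even function whose derivative is an increasing homeomorphism of the real line, with $\phi'(p_\alpha+s)=q_\alpha+s$ for $|s|\le\delta/2$. Let $\phi^*$ be its Legendre transform. The function $\vartheta$ equals $1/(2\delta)$ on the middle well of $A'$, and $f_4^2/(2\delta)+\frac14\ln(1/\delta)$ on the two outer wells.

With $\psi=(\phi')^{-1}$, put
\[
h(a,b)=\phi(a)+\phi^*(b)-ab=\int_{\psi(b)}^a\big(\phi'(t)-b\big)\,dt\ \ge0 .
\]
For small $\delta$ this function has two further properties.

\begin{itemize}
\item[(i)] If $|a-p_\alpha|\le\delta/2$ and $|b-q_\beta|\le\delta/2$, then $h\le C$. If moreover $\alpha=\beta$, then $h\le\delta^2/2$.
\item[(ii)] If $a$ is in the well $-1$ and $b$ is in the well $\frac12$, then $h\ge\frac12$. Indeed $\psi(b)>1-\delta$, and $b-\phi'(t)\ge\frac12-3\delta$ on $[-1+2\delta,\,1-\delta]$. By symmetry the same holds for the wells $1$ and $-\frac12$.
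\end{itemize}

\paragraph{Upper bound.}
Let $a_i$ and $b_i$ be the eigenvalues of $A$ and $A'$ in increasing order, and put $\Gamma=\sum a_ib_i-\Tr AA'\ge0$. Then
\[
\Tr\big[\phi(A)+\phi^*(A')-AA'\big]=\sum_ih(a_i,b_i)+\Gamma .
\]
We give the index $i$ the type $1$ or $4$ if $b_i$ is in the well $-\frac12$ or $\frac12$ respectively. If $b_i$ is in the middle well, we give it the type $2$ or $3$ according as $a_i$ is negative or positive. Let $n_\alpha=Nx_\alpha$ count the indices of type $\alpha$. Let $\nu$ count the exceptional indices, those which fall under (ii). They contribute at least $\nu/2$ to $\sum h(a_i,b_i)$.

For an index of type $\alpha$ we have $|a_i+\sigma b_i-f_\alpha|\le4\delta$, or at most $2+4\delta$ if the index is exceptional. By \eqref{spec}, the ordered spectrum of $A+\sigma A'$ is within $\ell^1$ distance $\sqrt{2N\Gamma}$ of the ordered list of the $a_i+\sigma b_i$. We also have
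\[
\frac{3N}\delta\sqrt{2N\Gamma}\le\frac{N\Gamma}{2\delta^2}+9N^2 .
\]
Combining these facts with \eqref{lip}, \eqref{psi} and the definition of $\vartheta$, we find
\[
\Psi^+(A+\sigma A')\,e^{-N\Tr\vartheta(A')}\lesssim
\delta^{\sum_{\alpha<\beta}n_\alpha n_\beta+N(n_1+n_4)/4}\exp\Big(\frac{N\Gamma}{2\delta^2}+\frac{6N\nu}{\delta}\Big).
\]
The relative angle of $A$ and $A'$ now enters only through $\Gamma$, and half of the factor $e^{-N\Gamma/\delta^2}$ in \eqref{tri} is left. By \eqref{iz},
\[
\Delta(a)^2\Delta(b)^2\int e^{-N\Gamma/2\delta^2}\,dU\lesssim\delta^{N^2}\Delta(a)\Delta(b).
\]
In $\Delta(a)\Delta(b)$, two eigenvalues in the same well give a factor at most $4\delta$, and any other pair gives a factor at most $3$. The wells of $A'$ contain $n_1$, $n_2+n_3$ and $n_4$ eigenvalues. Those of $A$ contain $n_1+n_2$ and $n_3+n_4$, up to an error $\nu$. Hence
\[
\Delta(a)\Delta(b)\lesssim\delta^{\frac12\left[(n_1+n_2)^2+(n_3+n_4)^2+n_1^2+(n_2+n_3)^2+n_4^2\right]-2N\nu}.
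\]
The factors depending on $\nu$ multiply to
\[
\exp\Big(-N\nu\Big[\frac1{2\delta^2}-\frac6\delta-2\ln\frac1\delta\Big]\Big),
\]
which is at most $1$ for small $\delta$. The eigenvalues range over a set of volume at most $1$. Collecting the exponents, we obtain
\begin{equation}\label{upper}
Z^+(n_1,\dots,n_4)\lesssim\delta^{N^2E(x)},
\end{equation}
where
\[
E(x)=\frac32+\frac12\sum_\alpha x_\alpha^2+x_1x_2+x_2x_3+x_3x_4+\frac{x_1+x_4}4 .
\]

When $x_1=x_4=t$ we have $x_2+x_3=1-2t$, and
\[
E=2-\frac t2+t^2\ge\frac{31}{16}.
\]
Now $\tr A'$ differs from $(x_4-x_1)/2$ by at most $2\delta$. By continuity of $E$, there is an absolute constant $\eta_0>0$ such that, for small $\delta$,
\begin{equation}\label{sym}
Z^+\big(|\tr A'|<\eta_0\big)\lesssim\delta^{\,61N^2/32}.
\end{equation}

\paragraph{Lower bound.}
We occupy only the types $1$ and $3$. Let $n=\lfloor N/2\rfloor$. Place $n$ eigenvalues of $A$ within $\delta/2$ of $p_1$, and the others within $\delta/2$ of $p_3$. Do the same for $A'$ with $q_1$ and $q_3$. By \eqref{sel}, the two squared Vandermonde determinants integrate to $\gtrsim\delta^{N^2}$.

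Let $P$ and $P'$ be the spectral projections of $A$ and $A'$ on type $1$. We require $\|P-P'\|\le\delta$. By \eqref{grass} this has Haar probability $\delta^{2n(N-n)}\gtrsim\delta^{N^2/2}$.

Let $U$ be the matrix of scalar products between the two eigenbases, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. The $|U_{ij}|^2$ joining different types sum to $\|P-P'\|_2^2\le N\delta^2$. Property (i) therefore gives
\[
\Tr\big[\phi(A)+\phi^*(A')-AA'\big]=\sum_{i,j}|U_{ij}|^2h(a_i,b_j)\le CN\delta^2 .
\]
Moreover $A+\sigma A'$ is within $C\delta$ of $f_1P+f_3(1-P)$ in operator norm. By \eqref{lip} and the lower bound on $\Psi^-$,
\[
\Psi^-(A+\sigma A')\,e^{-N\Tr\vartheta(A')}\gtrsim\delta^{n(N-n)+Nn/4}\gtrsim\delta^{3N^2/8}.
\]
Altogether
\[
Z^-\gtrsim\delta^{\,(1+\frac12+\frac38)N^2}=\delta^{\,60N^2/32}.
\]
This exponent equals $E(\frac12,0,\frac12,0)$, so \eqref{upper} is attained at that filling. Comparing with \eqref{sym} proves \eqref{goal} for the triangle, for both signs $\sigma$. This completes the proof of Theorem~2.

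\subsection{The short distance regime}

In these examples the short-distance formula of \cite{BZ,E97} also fails, in the following sense. Let $\rho_N$ and $\rho_{2,N}$ be the one- and two-point intensities of the eigenvalues of $M_v$, divided by $N$ and $N^2$. Suppose there were an open set $O$ and a continuous $\rho>0$ on it, with $\int_O\rho=1$, such that
\[
\rho_N\Big(\lambda+\frac sN\Big)\to\rho(\lambda),\qquad
\rho_{2,N}\Big(\lambda+\frac sN,\lambda+\frac tN\Big)\to\rho(\lambda)^2-\Big(\frac{\sin\pi\rho(\lambda)(s-t)}{\pi(s-t)}\Big)^2
\]
locally uniformly in $\lambda\in O$, $s$ and $t$.

The number of eigenvalues in a window of length $K/N$ would then have limiting variance at most $K\rho(\lambda)$. Cut a compact interval $J\subset O$ into such windows. By the triangle inequality, the fraction of eigenvalues in $J$ would have limiting standard deviation at most $|J|(\max_J\rho/K)^{1/2}$, for every $K$. The spectral measure would therefore converge in probability to $\rho$. By \eqref{tail}, which holds on any graph, $\tr M_v$ would converge to a constant. This contradicts Theorem~2.

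\subsection{Conclusions}

For a connected graph with nonzero couplings, three properties are thus equivalent:
\begin{itemize}
\item the graph is an open chain;
\item for all potentials, all words and all $n\ge2$, the connected $n$-point function is $O(N^{-n})$;
\item for all potentials, the variance of each $\tr M_v$ tends to zero.
\end{itemize}
The order of the long-range correlations found in \cite{E97} for two matrices therefore extends, with no restriction on the potentials, exactly to the open chains.

Theorem~2 concerns the closed chain \eqref{model} itself. If each edge is given its own unitary link variable, as in \cite{KM,G04}, the angular integrals factorize. On a cycle this is a different model, to which our triangle argument does not apply.

We have not proved the sine law for the open chain, nor computed the limit of its smoothed two-point function. The potentials of Theorem~2 come from a polynomial approximation, and we do not know the smallest degree for which the symmetry can break.

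\appendix
\setcounter{section}{1}\setcounter{equation}{0}

\app{1}{An estimate for one eigenvalue.}

Consider \eqref{model} on any graph, with matrices of size $m\le2N$. Fix intervals $I_v$ of positive length, a number $R\ge1$ with $I_v\subset[-R,R]$, and a number $b$ with $V_v\le b$ on $I_v$. Let $S_v$ be Borel sets containing $\{|x|>R\}$. We claim that
\begin{equation}\label{one}
\Prob(\text{some $M_v$ has an eigenvalue in }S_v)\le\sum_v m\int_{S_v}e^{-N[V_v(x)-b-C(R^2+x^2)]}\,dx ,
\end{equation}
where $C$ depends only on the couplings and on the intervals $I_v$.

Among the eigenvalues lying in the sets $S_v$, take one of largest modulus, say the eigenvalue $x$ of $M_v$. Then $\|M\|\le\max(|x|,R)$. It suffices to bound the probability of this situation for each $v$ and for each of the $m$ unordered eigenvalues.

Condition on the eigenvectors of $M_v$, on its other eigenvalues and on the other matrices. The density of $x$ is then proportional to
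\[
p(x)^2e^{-NV_v(x)+N\beta x},
\]
where $p$ has degree $m-1$ and $|\beta|\le\sum_{v'}|c_{vv'}|\,\|M_{v'}\|$. In the situation considered, $|\beta(x-y)|\le C(R^2+x^2)$ for $y\in I_v$.

Expand $p$ in the Legendre polynomials of $I_v$. The standard Legendre polynomial of degree $k$ is bounded by $(1+2|t|)^k$ at $t$, so the Cauchy--Schwarz inequality gives
\[
p(x)^2\le e^{CN(1+x^2)}\int_{I_v}p^2 .
\]
Bounding the normalizing integral below by its part over $I_v$ yields \eqref{one}.

Now take $I_v=[-1,1]$, $R=r$ and $S_v=\{|x|>r\}$. Since $\deg V_v\ge4$, the bracket in \eqref{one} exceeds $2x^2$ on $S_v$ for large $r$. This gives the first bound of \eqref{tail}. The second follows by integration, since $N\ge m/2$.

\app{2}{From walls to polynomial potentials.}

Let $|G|$ be the number of vertices. By \eqref{goal} we can fix $\delta$ so small that, for large $N$,
\[
Z^+(|\tr M_v|<\eta)\le e^{-(2|G|+1)N^2}Z^- .
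\]
For any $\lambda>0$ there are even polynomials $V_v$, of degree at least $4$ and with positive leading coefficient, such that
\[
|V_v-U_v|\le1\ \text{ on }K_v^-,\qquad V_v\ge U_v-1\ \text{ on }K_v^+,\qquad V_v\ge\lambda(1+x^2)\ \text{ outside }K_v^+ .
\]
To construct them, extend $U_v$ to a bounded even continuous function, and add a large multiple of $(1+x^2)\operatorname{dist}(x,K_v^-)$. Choose $R\ge1$ with $K_v^+\subset[-R,R]$. Approximate the resulting function within $1/2$ on $[-3R,3R]$ by an even polynomial, and add $(x/2R)^{2k}$ with $k$ large.

Apply \eqref{one} with $I_v\subset K_v^-$ and with $S_v$ the complement of $K_v^+$. The constants $b$, $C$ and $R$ do not depend on $\lambda$. For large $\lambda$, the probability that some spectrum leaves $K_v^+$ therefore tends to zero. The first two inequalities on $V_v$ then give
\[
\Prob(|\tr M_v|<\eta)\le o(1)+e^{2|G|N^2}\,\frac{Z^+(|\tr M_v|<\eta)}{Z^-}\longrightarrow0 .
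\]
By symmetry the two signs of $\tr M_v$ are equally likely, and Theorem~2 follows.

\app{3}{Volumes and angular integrals.}

For an interval $I$ of length $\ell$, scaling and Jensen's inequality give the first of the estimates
\begin{equation}\label{sel}
e^{-Cn^2}\ell^{\,n^2}\le\int_{I^n}\Delta(x)^2dx\le\ell^{\,n^2},\qquad \int e^{-N\Tr M^2}dM\le\pi^{N/2}.
\end{equation}
The second follows from $\Delta(x)^2\le\prod_i(1+x_i^2)^{N-1}$.

Let $P$ be an orthogonal projection of rank $n\le N/2$. The squared sines of the principal angles between $P$ and $UPU^*$ have a density proportional to $\Delta(t)^2\prod t_i^{N-2n}$ on $[0,1]^n$ \cite{Col}. The largest of them is $\|P-UPU^*\|^2$. By homogeneity,
\begin{equation}\label{grass}
\Prob\big(\|P-UPU^*\|^2\le s\big)=s^{\,n(N-n)}\qquad(0<s\le1).
\end{equation}
The case $n>N/2$ follows by considering $1-P$.

Let $A$ and $A'$ have increasing eigenvalues $a_i$ and $b_i$, and relative angle $U$. With $\Gamma=\sum a_ib_i-\Tr AA'$ and $t>0$, the Itzykson--Zuber formula reads
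\[
\int e^{-tN\Gamma}dU=\frac{\prod_{k<N}k!}{(tN)^{N(N-1)/2}\,\Delta(a)\Delta(b)}\cdot\frac{\det(e^{tNa_ib_j})}{\prod_ie^{tNa_ib_i}} .
\]
The last ratio is the probability that independent Brownian bridges from $a_i$ to $b_i$ do not meet \cite{KMcG}, so it is at most $1$. Since $k!\le N^k$,
\begin{equation}\label{iz}
\int e^{-tN\Gamma}dU\le\frac{t^{-N(N-1)/2}}{\Delta(a)\Delta(b)} .
\end{equation}

Finally, let $s$ be the ordered spectrum of $A+\sigma A'$, and $s'$ the ordered list of the $a_i+\sigma b_i$. For $\sigma=1$ the vector $s'$ majorizes $s$, by Ky Fan's theorem. For $\sigma=-1$ the vector $s$ majorizes $s'$, by Lidskii's theorem \cite{Bh}. If $z$ majorizes $y$ and both are ordered, summation by parts gives $\sum y_i(z_i-y_i)\ge0$. Hence $|z-y|^2\le|z|^2-|y|^2$ in the euclidean norm. In both cases this difference of squares equals $2\Gamma$, so
\begin{equation}\label{spec}
\sum_i|s_i-s_i'|\le\sqrt{2N\Gamma}.
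\end{equation}

\app{4}{The integrals $\Psi^\pm$.}

Let $F=\sum f_\alpha P_\alpha$, where the $P_\alpha$ are its spectral projections, and put
\[
e_\alpha(y)=W(y)-f_\alpha y+\tfrac12f_\alpha^2 .
\]
Then
\[
\Tr\big[FB-W(B)\big]=\tfrac12\sum_\alpha n_\alpha f_\alpha^2-\mathcal E,\qquad \mathcal E=\sum_\alpha\Tr\big[P_\alpha e_\alpha(B)\big].
\]
The function $e_\alpha$ vanishes on the interval $J_\alpha$ of points closer to $f_\alpha$ than to any other $f_\beta$. The $f_\alpha$ are at least $1/2$ apart, so $e_\alpha(y)\ge\frac12\operatorname{dist}(y,J_\alpha)$.

Let $f_\alpha<f_\beta$, and let $y_0$ be their midpoint. It separates $J_\alpha$ from $J_\beta$. On $[-3,3]$ we therefore have
\[
(y-y_0)_+^2\le10\,e_\alpha(y),\qquad (y-y_0)_-^2\le10\,e_\beta(y).
\]
Since $P_\alpha BP_\beta=P_\alpha(B-y_0)P_\beta$, it follows for $\|B\|\le3$ that
\[
\|P_\alpha BP_\beta\|_2\le\|P_\alpha(B-y_0)_+\|_2+\|(B-y_0)_-P_\beta\|_2\le2\sqrt{10\,\mathcal E}.
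\]
Split $B$ into its block diagonal part $B_{\rm d}$ and its off-diagonal part $B_{\rm o}$. For $\|B\|\le3$ we obtain
\[
e^{-N\mathcal E/\delta}\le e^{9N^2}\exp\Big(-N\|B_{\rm d}\|_2^2-\frac N{C\delta}\|B_{\rm o}\|_2^2\Big).
\]
The matrix $B_{\rm o}$ has $2\sum_{\alpha<\beta}n_\alpha n_\beta$ real coordinates, and $dB$ is a multiple of Lebesgue measure. Rescaling $B_{\rm o}$ by $\sqrt{C\delta}$ and using \eqref{sel} gives \eqref{psi}.

For the lower bound, suppose that only $n_\alpha$ and $n_\beta=N-n_\alpha$ can be nonzero. Place $n_\alpha$ eigenvalues of $B$ within $1/10$ of $f_\alpha$, and the others within $1/10$ of $f_\beta$. They lie in $[-2,2]$, and in $J_\alpha$ and $J_\beta$ respectively. By \eqref{sel} their squared Vandermonde determinant integrates to $\gtrsim1$.

Let $P'$ be the spectral projection of $B$ on the first group, and require $\|P_\alpha-P'\|^2\le\delta$. By \eqref{grass} this has probability $\delta^{n_\alpha n_\beta}$. On this set $\mathcal E\le C\|P_\alpha-P'\|_2^2\le CN\delta$, which gives the stated lower bound on $\Psi^-$.

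\end{document}
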